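# Powers of stable variables and of stable suprema as generalized Gamma convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a strictly $\alpha$-stable process with positive jumps and positivity parameter $\rho$. Let $X_+$ be its value at time one conditioned to be positive, and $S$ its supremum up to time one. We show that $X_+$ has a negative power which is a generalized Gamma convolution if and only if $\alpha\rho\le 1/2$, and that $S$ has one if and only if $\alpha(1+\rho)\le 1$. Every exponent $-\gamma$ with $\gamma\ge\alpha/(1-\alpha\rho)$ is then admissible, and this bound is optimal for subordinators and on the two critical curves. For positive powers of positive stable laws, we find the threshold up to an absolute constant factor. It is of order $\alpha^2/\log(e/\eta)$, where $\eta$ is the distance from $1/\alpha$ to $\{2,3,\dots\}$.

*Keywords:* Dirichlet mean; generalized Gamma convolution; stable law; stable supremum.

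## 1. Introduction

A law on $[0,\infty)$ is a generalized Gamma convolution (GGC) when it is a weak limit of laws of finite sums of independent Gamma variables. Equivalently, its Laplace transform has the form
$$\varphi(\lambda)=\exp\Big(-a\lambda-\int_0^\infty\log(1+\lambda/t)\,U(dt)\Big),$$
with a drift $a\ge0$ and a positive measure $U$, the Thorin measure. These laws are infinitely divisible (ID). When $\varphi$ is not explicit, they are usually recognized by showing that the density is hyperbolically completely monotone (HCM), which is a stronger property; see [1].

Let $Z_\alpha$, $0<\alpha<1$, be the positive stable variable with Laplace transform $e^{-\lambda^\alpha}$. Jedidi and Simon [5, Theorem 2.1] proved that $Z_\alpha^{-\gamma}$ is GGC for $\alpha\le1/4$ and $\gamma\ge4\alpha$, and noted that their proof also covers $\gamma=2\alpha$. They conjectured that $Z_\alpha^\gamma$ is GGC whenever $|\gamma|\ge\alpha/(1-\alpha)$, and asked what happens for smaller positive exponents.

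Bosch and Simon [3] then showed that $Z_\alpha$ is HCM for $\alpha\le1/2$, which settles the exponents $|\gamma|\ge1$ in this range. Fourati [4] found that $Z_\alpha^{-\alpha/(1-\alpha)}$ is HCM for $\alpha\in[1/3,1/2]$, is not HCM for $\alpha<1/3$, and is not GGC for $\alpha>1/2$. For $\gamma>0$, the variable $Z_\alpha^\gamma$ is known to be GGC if $\gamma\ge\alpha/2$ or if $1/\alpha$ is an integer [3, 10], and Wang [10] proved that it is always ID. The preprints [9, 11] give proofs of Bondesson's conjecture that powers of order at least one preserve the GGC class. We shall not use this property.

In Section 2 we extend the theorem of Jedidi and Simon to two-sided stable processes. Here $Z_\alpha$ has two counterparts, the positive branch $X_+$ and the supremum $S$. For each of them we determine exactly when some negative power is GGC, and we show that all $\gamma\ge\alpha/(1-\alpha\rho)$ then work. The proof does not involve the HCM property. It rests on a monotonicity criterion for the Lévy measure of the logarithm.

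Without positive jumps, the same question concerns positive powers of positive stable laws. These are treated for every index in Section 3, where the bound $\alpha/2$ is replaced by one of the optimal order. This proves the positive half of the above conjecture. It also answers the accompanying question: all positive powers of $Z_\alpha$ are GGC if and only if $1/\alpha$ is an integer.

Outside the cases identified below, we locate the best exponent only up to a constant factor, which in Section 2 is at most two.

### Notations

Factors and summands in identities in law are independent. We write $\Gamma_\theta$ for a standard Gamma variable of shape $\theta$, $\mathbb H$ for the open upper half-plane, and CM for completely monotone. Three facts will be used.

* **(G1)** A law on $[0,\infty)$ is GGC iff its Laplace transform $\varphi$ extends to a zero-free holomorphic function on $\mathbb C\setminus(-\infty,0]$ with $\operatorname{Im}(\varphi'/\varphi)\ge0$ on $\mathbb H$ [1, Theorem 3.1.2].
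* **(G2)** A GGC without drift whose Thorin measure has finite mass $\theta>0$ is of the form $\Gamma_\theta\times D$ with $D>0$ [1, Theorem 4.1.1].
* **(G3)** A product of independent GGC variables is GGC [2, Theorem 1].

We write $Y\sim(k_-,k_+)$ when $\log Y$ is ID without Gaussian part and has Lévy density $k_\pm(|x|)/|x|$ on $\pm x>0$. This determines the law of $Y$ up to scale. The pairs add under independent products, and $Y^t\sim(k_-(\cdot/t),k_+(\cdot/t))$ for $t>0$. Malmstén's formula gives
$$\Gamma_\theta\sim\Big(\frac{e^{-\theta x}}{1-e^{-x}},\,0\Big).\tag{1.1}$$
Finally, for $0<c\le1$ we set
$$h_c(x)=\frac{1-e^{-cx}}{1-e^{-x}}=c\int_0^1(1-s+se^{-x})^{c-1}\,ds.\tag{1.2}$$
On $(0,\infty)$ this function is nondecreasing, from $c$ to $1$.

## 2. Negative powers of stable branches and suprema

### 2.1. The main result

Let $(X_t)$ be a nondeterministic strictly $\alpha$-stable Lévy process with $\rho=\mathbb P[X_1>0]>0$. Let $X_+$ have the law of $X_1$ given $X_1>0$, and let $S=\sup_{t\le1}X_t$. By scaling, $S^{-\alpha}$ has the law of the first passage time above level one.

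If $\rho=1$, both variables reduce to $Z_\alpha$ up to scale. One always has $\alpha\rho\le1$, with equality exactly when there are no positive jumps. In that case both variables reduce to $Z_{1/\alpha}^{-1/\alpha}$. We put $\beta=1-\alpha\rho$.

**Theorem 2.1.** *Assume $\alpha\rho<1$ and $\gamma>0$. Let $(R,\tau)$ be either $(X_+,\alpha\rho)$ or $(S,\alpha)$.*

*(a) If $\tau\le\beta$ and $\gamma\ge\alpha/\beta$, then $R^{-\gamma}$ is GGC.*

*(b) If $R^{-\gamma}$ is GGC, then $\tau\le\beta$, $\gamma>\alpha$ and $\gamma\ge\alpha/(\beta+\alpha(1-\rho))$.*

*(c) If $R^{-\gamma}$ is GGC and either $\rho=1$ or $\tau=\beta$, then $\gamma\ge\alpha/\beta$.*

Since $\tau\ge1-\beta$, the condition $\tau\le\beta$ forces $\beta\ge1/2$.

**Corollary 2.1.**

*(i) For $\gamma\ge2\alpha$, the variable $X_+^{-\gamma}$ is GGC iff $\alpha\rho\le1/2$ or $\alpha\rho=1$.*

*(ii) For $\gamma\ge\min(1,2\alpha)$, the variable $S^{-\gamma}$ is GGC iff $\alpha(1+\rho)\le1$ or $\alpha\rho=1$.*

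*(iii) For $\gamma>0$, the variable $Z_\alpha^{-\gamma}$ is GGC iff $\alpha\le1/2$ and $\gamma\ge\alpha/(1-\alpha)$.*

*Proof.* The theorem covers everything except the case $\alpha\rho=1$. There we are dealing with $Z_{1/\alpha}^{\gamma/\alpha}$ with $\gamma/\alpha\ge1/2$, and Theorem 3.1(a) below applies. ∎

### 2.2. A criterion on the Lévy measure of the logarithm

If $Y\sim(k_-,k_+)$, the image of the Lévy measure of $\log Y$ under $x\mapsto v=e^x$ is $g_Y(v)\,dv/|v-1|$, where
$$g_Y(e^x)=\frac{1-e^{-x}}{x}\,k_+(x),\qquad g_Y(e^{-x})=\frac{e^x-1}{x}\,k_-(x),\qquad x>0.$$

**Proposition 2.1.** *(a) Let $0<\theta<1$. If $g_Y$ is nonincreasing on $(1,\infty)$ and $v^{1-\theta}g_Y(v)$ is nondecreasing on $(0,1)$, then $\Gamma_\theta\times Y$ is GGC.*

*(b) If $g_Y$ vanishes on $(0,1)$ and is CM on $(1,\infty)$, then $Y$ is GGC.*

Part (a) requires a lemma. It is a special case of the stability of Dirichlet means under products, which Mergny [8] derived from a convolution theorem for prestarlike functions. We include a direct proof, in the spirit of Lewis's two-variable approach to convolutions of starlike functions [7].

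**Lemma 2.1.** *Let $a,b>0$, $\theta=a+b<1$ and $c\ge0$. If $Y>0$ and $\Gamma_\theta\times Y$ is GGC, then $(c\Gamma_a+\Gamma_b)\times Y$ is GGC.*

*Proof.* By weak closure we may take $c>0$. The function
$$F(z,w)=\mathbb E\big[(1+zY)^{-a}(1+wY)^{-b}\big]$$
is holomorphic for $z,w\notin(-\infty,0]$. Since $\theta<1$, it has negative imaginary part on $\mathbb H^2$. On $\mathbb H^2$ put $u=-F_z/(aF)$ and $v=-F_w/(bF)$. Differentiation under the expectation gives $(w-z)F_{zw}=abF(u-v)$, whence
$$u_w=b\Big(uv-\frac{u-v}{w-z}\Big).\tag{2.1}$$

Consider the holomorphic maps $p=z-1/u$ and $q=w-1/v$, with values in the Riemann sphere. We claim that they take no value in $\mathbb H$. This implies $\operatorname{Im}u\le0$ and $\operatorname{Im}v\le0$. The lemma then follows from (G1), applied to the Laplace transform $F(c\lambda,\lambda)$, whose logarithmic derivative is $-acu-bv$.

We first check the claim on the diagonal. The Laplace transform $\varphi(\lambda)=F(\lambda,\lambda)$ of $\Gamma_\theta Y$ satisfies $-\lambda\varphi'/\varphi\le\theta$ for $\lambda>0$. So there is no drift, and the Thorin measure $U$ has mass at most $\theta$. For $w=z$ we have $u=v=\theta^{-1}\int(z+t)^{-1}U(dt)$. The Cauchy–Schwarz inequality gives $|u|^2\le-\operatorname{Im}u/\operatorname{Im}z$, that is,
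$$p(z,z)=q(z,z)\notin\mathbb H.\tag{2.2}$$

Suppose that the claim fails. Among the closed hyperbolic discs of $\mathbb H$ centred at $i$, compactness provides a smallest one, $D$, such that $p$ or $q$ maps some point of $D^2$ into $D$. Its radius is positive by (2.2). By symmetry we may assume $p(z_0,w_0)\in D$ with $z_0,w_0\in D$.

By minimality and continuity, $p$ and $q$ map $D^2$ outside the interior of $D$. By (2.2), $z_0\ne w_0$, and the maps $p(\cdot,w_0)$ and $p(z_0,\cdot)$ are nonconstant, hence open. Therefore $z_0$, $w_0$ and $p(z_0,w_0)$ all lie on $\partial D$.

Fix $z=z_0$, and choose a Möbius map $\mu(x)=c_1/(x-z_0)+c_2$ sending the interior of $D$ onto $\mathbb H$. Use $W=\mu(w)$ as the variable and write $\delta=w-z_0$. The functions
$$P=\mu(p)=c_2-c_1u,\qquad V=\frac1{W-\mu(q)}=\frac{\delta(1-\delta v)}{c_1}$$
are holomorphic near the real axis. We have $\operatorname{Im}P\le0$ for $\operatorname{Im}W\ge0$, and $\operatorname{Im}V\le0$ for real $W$. Since $P'=\delta^2u_w$, equation (2.1) becomes
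$$P'=b(1+HV),\qquad H=P-W.$$

At the real point $W_0=\mu(w_0)$, the value $P(W_0)$ is real, so $P'(W_0)$ cannot be positive. Hence $H(W_0)$ is real and nonzero. For real $W$ near $W_0$, the function $\omega=\arg(H/H(W_0))$ is real-analytic, vanishes at $W_0$ and does not change sign. It also satisfies
$$\omega'=(b-1)\operatorname{Im}(1/H)+b\operatorname{Im}V\le C|\omega|.$$
At a zero of finite even order, $\omega'/|\omega|$ tends to $+\infty$ on one side. So $\omega$ vanishes identically. Thus $P$ is real near $W_0$, and by analyticity on the whole real axis. This means that $p(z_0,w)\in\partial D$ for all $w\in\partial D\setminus\{z_0\}$. Letting $w\to z_0$ contradicts (2.2). ∎

*Proof of Proposition 2.1.* Let $\mathcal K$ be a class of positive variables which contains the constants and is stable under independent products and convergence in law. Call $g$ admissible if $\mathcal K$ contains every $Y$ with $g_Y=tg$, $t>0$. Finite positive combinations of admissible functions are admissible.

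For the two families $(g_c)$ below, the same holds for every mixture $\int g_c\,M(dc)$ which defines a Lévy measure. Indeed, the Lévy exponents are continuous in $c$. One may therefore restrict $M$ to a compact set of parameters, approximate it by finitely supported measures, and then let the compact set grow, adjusting the scale.

(a) Let $\mathcal K$ consist of those $W$ such that $\Gamma_\theta Y'W$ is GGC whenever $Y'>0$ and $\Gamma_\theta Y'$ is GGC. By Lemma 2.1 and the Beta–Gamma algebra, $\mathcal K$ contains
$$W_N=1+(c-1)\operatorname{Beta}(t/N,\theta-t/N)$$
for $c\ge0$, $c\ne1$, $t>0$ and large $N$. For real $s$,
$$N\big(\mathbb E[W_N^{is}]-1\big)\longrightarrow t\int_0^1\big((1+(c-1)y)^{is}-1\big)(1-y)^{\theta-1}\,\frac{dy}y.$$
Multiplying $N$ independent copies of $W_N$, we see that
$$g_c(v)=|v-c|^{\theta-1}\mathbf 1_{\{v\text{ lies between }1\text{ and }c\}}$$
is admissible. Now, for $1<v<c_0$ and for $0<c_0<v<1$ respectively,
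$$\int_v^{c_0}\frac{(c-v)^{\theta-1}}{(c_0-c)^{\theta}}\,dc=\frac\pi{\sin\pi\theta},\qquad \int_{c_0}^v\frac{(v-c)^{\theta-1}}{(c-c_0)^{\theta}}\,\frac{dc}c=\frac{\pi\,v^{\theta-1}}{c_0^{\theta}\sin\pi\theta}.$$
So $\mathbf 1_{(1,c_0)}$ and $v^{\theta-1}\mathbf 1_{(c_0,1)}$ are mixtures of the $g_c$. The latter function equals $g_0$ when $c_0=0$. By hypothesis $g_Y$ is a mixture of such functions. Hence $Y\in\mathcal K$, and we take $Y'=1$.

(b) Let $\mathcal K$ be the class of positive GGC variables, which is allowed by (G3). The same computation with $W_N=1+\Gamma_{t/N}/c$, $c>0$, shows that $g_c(v)=e^{-c(v-1)}\mathbf 1_{\{v>1\}}$ is admissible. Since $g_Y$ is CM and vanishes at infinity, Bernstein's theorem concludes the proof. ∎

### 2.3. Proof of Theorem 2.1

The branch and the supremum can be treated together, thanks to the following description.

**Lemma 2.2.** *The variable $Y=R^{-\alpha}$ satisfies $Y\sim(k_-,k_+)$ with*
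$$k_-(x)=\frac{h_\beta(x/\tau)}{e^x-1},\qquad k_+(x)=\frac{1-h_\rho(x/\tau')}{1-e^{-x/\alpha}},\tag{2.3}$$
*where $\tau'=\alpha\rho$ for $R=X_+$ and $\tau'=1$ for $R=S$. In particular, $k_+$ is nonincreasing.*

*Proof.* Up to scale, and for $s$ near zero, Zolotarev's formula [13, Theorem 2.6.3] reads
$$\mathbb E[X_+^s]=\frac{\Gamma(1+s)\Gamma(1-s/\alpha)}{\Gamma(1+\rho s)\Gamma(1-\rho s)}.\tag{2.4}$$
By (1.1), this gives
$$k_-(x)=\frac1{e^x-1}-\frac1{e^{x/(\alpha\rho)}-1},\qquad k_+(x)=\frac1{e^{x/\alpha}-1}-\frac1{e^{x/(\alpha\rho)}-1},$$
which is (2.3).

For the supremum, Kuznetsov's formula [6, Theorem 8] reads
$$\mathbb E[S^s]=C_1C_2^s\,\frac{G(\alpha+\beta-s)\,G(\alpha+s)}{G(\alpha-s)\,G(\alpha\rho+s)},\qquad-\alpha\rho<s<\alpha.$$
The cases $\alpha=1$ and $\rho=1$ follow by continuity in the parameters. Here $C_1,C_2>0$, and $G=G(\cdot\,;\alpha)$ is Barnes' double Gamma function, for which
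$$(\log G)'''(z)=\sum_{i,j\ge0}\frac2{(z+i+j\alpha)^3}=\int_0^\infty\frac{x^2e^{-zx}\,dx}{(1-e^{-x})(1-e^{-\alpha x})}.$$
Consequently
$$\frac{d^2}{ds^2}\log\mathbb E[S^s]=\int_0^\infty\frac{e^{sx}e^{-\alpha x}(1-e^{-\beta x})+e^{-sx}(e^{-\alpha\rho x}-e^{-\alpha x})}{(1-e^{-x})(1-e^{-\alpha x})}\,x\,dx.$$
Integrating twice gives the Lévy–Khintchine formula for $\log S$. Multiplying $\log S$ by $-\alpha$ yields (2.3). ∎

**Lemma 2.3.** *If $1/2\le\beta<1$, then $h_\beta$ is concave on $(0,\infty)$.*

*Proof.* By continuity we may assume $b=1-\beta<1/2$. One computes
$$-(e^x-1)^3h_\beta''(x)=\beta^2e^{(2+b)x}-e^{2x}+(1+2b\beta)e^{(1+b)x}-e^x+b^2e^{bx}.$$
A sum of five real exponentials has at most four real zeros, counted with multiplicity. Since $-h_\beta''(0)=b\beta(1-2b)/6>0$, this sum has a triple zero at the origin, where it passes from negative to positive values. It is positive near $-\infty$, so its fourth zero is negative. It is therefore positive on $(0,\infty)$. ∎

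Put $\theta=\alpha/\gamma$, so that $R^{-\gamma}=Y^{1/\theta}$.

*Proof of (a).* We have $\theta\le\beta<1$, $\tau\le\beta$ and $\beta\ge1/2$. Set
$$\tilde k(x)=k_-(\theta x)-\frac{e^{-\theta x}}{1-e^{-x}}.$$
Using $h_\theta(x)=h_\beta(\theta x/\beta)\,h_{\theta/\beta}(x)$, we obtain
$$\begin{aligned}e^{\theta x}\,\frac{1-e^{-x}}x\,\tilde k(x)&=\frac1x\Big(\frac{h_\beta(\theta x/\tau)}{h_\theta(x)}-1\Big)\\&=\frac1{h_\theta(x)}\int_{\theta/\beta}^{\theta/\tau}h_\beta'(tx)\,dt+\frac1x\Big(\frac1{h_{\theta/\beta}(x)}-1\Big).\end{aligned}\tag{2.5}$$
By (1.2) and Lemma 2.3, both terms are nonnegative and nonincreasing. In particular $\tilde k\ge0$, and (1.1) gives the factorization
$$R^{-\gamma}\overset d=\Gamma_\theta\times\tilde Y,\qquad\tilde Y\sim\big(\tilde k,\ k_+(\theta\,\cdot)\big).$$
The left side of (2.5) is $v^{1-\theta}g_{\tilde Y}(v)$ at $v=e^{-x}$, so this function is nondecreasing on $(0,1)$. Since $k_+$ is nonincreasing, so is $g_{\tilde Y}$ on $(1,\infty)$. Proposition 2.1(a) applies. ∎

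*Proof of (b) and (c).* Suppose that $Y^{1/\theta}$ is GGC, with Laplace transform $\varphi$. Since $e^xk_-(x)\to1$ at infinity, the quantity
$$\Gamma(t)\,\mathbb E[Y^{-t/\theta}]=\int_0^\infty\lambda^{t-1}\varphi(\lambda)\,d\lambda,\qquad t>0,$$
is finite exactly when $t<\theta$. Hence there is no drift and the Thorin mass is $\theta$. By (G2), $Y\overset d=\Gamma_\theta^\theta\times D$ for some $D>0$. For $-1<\operatorname{Re}s\le0$ it follows that
$$\mathbb E[D^s]=\exp\Big(Cs+\int_0^\infty\big[(e^{sx}-1-sx)k_+(x)+(e^{-sx}-1+sx)\kappa(x)\big]\frac{dx}x\Big),\tag{2.6}$$
where $C$ is real and
$$e^x\kappa(x)=\frac{1-e^{-\beta x/\tau}}{(1-e^{-x/\tau})(1-e^{-x})}-\frac1{1-e^{-x/\theta}}.$$

The function $\kappa$ expands into decaying exponentials with integer coefficients. Its leading coefficient cannot be negative. Indeed, suppose that $\kappa(x)=-Ne^{-tx}+O(e^{-t'x})$ at infinity, with $N\ge1$ and $t'>t$. By Frullani's integral, (2.6) extends holomorphically to $-t'<\operatorname{Re}s<0$, with a factor $(1+s/t)^N$. The abscissa of convergence of the Laplace transform of a positive measure is a singular point [12, Chapter II, Theorem 5b]. So the extension still equals $\mathbb E[D^s]$, and $\mathbb E[D^{-t}]=0$, which is absurd.

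This excludes three situations.

* If $\tau>\beta$ or $\theta>1$, then $\min(\beta/\tau,1/\theta)<\min(1,1/\tau)$, and the leading coefficient is negative.
* If $\theta=1$, then $e^x\kappa(x)=(h_\beta(x/\tau)-1)/(1-e^{-x})$ has leading term $-e^{-\beta x/\tau}$.
* If $\tau=\beta<\theta$, then $e^x\kappa(x)=(1-e^{-x/\beta})^{-1}-(1-e^{-x/\theta})^{-1}$ has leading term $-e^{-x/\theta}$.

Finally, $x(\kappa+k_+)(x)$ is bounded and tends to $\beta-\theta+\alpha(1-\rho)$ at zero. By (2.6) and dominated convergence,
$$\frac1t\log\big|\mathbb E[D^{it}]\big|\longrightarrow-\frac\pi2\big(\beta-\theta+\alpha(1-\rho)\big),\qquad t\to+\infty.$$
The left side is nonpositive, so $\theta\le\beta+\alpha(1-\rho)$. This completes (b), and gives (c) for $\rho=1$. ∎

**Remarks 2.1.** (a) By (2.4), the variable $X_+$ itself satisfies (2.3) with $(\alpha,\rho)$ replaced by $(1/\alpha,\alpha\rho)$. The same proof shows that $X_+^\gamma$ is GGC for $\rho\le1/2$ and $\gamma\ge1/(1-\rho)$. It also shows that no positive power of $X_+$ is GGC if $1/2<\rho<1$.

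(b) When $\rho<1$ and $\tau<\beta$, Theorem 2.1 leaves a gap inside $(\alpha,\alpha/\beta)$. We do not claim that $\alpha/\beta$ is optimal there.

## 3. The threshold for positive $\alpha$-stable powers

For $0<\alpha<1$ set
$$\eta=\operatorname{dist}\big(1/\alpha,\{2,3,\dots\}\big)\in[0,1),\qquad\ell=\log(e/\eta),\qquad\omega_\alpha=\alpha^2/\ell,$$
with $\omega_\alpha=0$ if $\eta=0$.

**Theorem 3.1.** *Let $\gamma>0$.*

*(a) If $\gamma\ge\min(\omega_\alpha,1/4)$, then $Z_\alpha^\gamma$ is GGC.*

*(b) There is an absolute constant $c>0$ such that $Z_\alpha^\gamma$ is not GGC if $\gamma\le c\,\omega_\alpha$.*

*(c) Fix $\varepsilon\in(0,1/2)$. If $\alpha$ and $\eta$ are small enough, then $Z_\alpha^\gamma$ is GGC for $\gamma\ge(\frac12+\varepsilon)\omega_\alpha$ and is not GGC for $\gamma\le(\frac12-\varepsilon)\omega_\alpha$.*

The bound in (a) is smaller than both $\alpha^2$ and $\alpha/2$ for every $\alpha$. Throughout this section,
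$$r=1/\alpha,\qquad A=\alpha/\gamma,\qquad B=1/\gamma=rA,\qquad\Lambda=\alpha^2/\gamma=A^2/B.$$
With this notation, $\mathbb E[Z_\alpha^{\gamma z}]=\Gamma(1-z/A)/\Gamma(1-z/B)$ for $\operatorname{Re}z<A$.

### 3.1. The sufficient conditions

By (1.1) and Proposition 2.1(b), it is enough to show that
$$g(v)=\frac{v-1}{v\log v}\Big(\frac1{v^A-1}-\frac1{v^B-1}\Big)$$
is CM on $(1,\infty)$. The first factor equals $\int_0^1v^{-t}dt$ and is CM. With $T(y)=u^{Ay}/\Gamma(Ay)$, the second factor is the Laplace transform in $u$ of
$$u^{-1}\Big(\sum_{k\ge1}T(k)-\sum_{j\ge1}T(jr)\Big).$$
This is plainly nonnegative if $\eta=0$. For $\eta>0$, the case $\gamma\ge\omega_\alpha$ of (a) and the first half of (c) come from the next lemma.

**Lemma 3.1.** *Assume that $\Lambda\le\ell$, or that $\Lambda\le\ell/(\frac12+\varepsilon)$ and $r$ is large enough in terms of $\varepsilon$. Then $\sum_{j\ge1}T(jr)\le\sum_{k\ge1}T(k)$ for every $u>0$.*

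*Proof.* Write $x=jr=m+f$, where $m=m_j\ge j$ is an integer and $f=f_j\in[0,1)$. Set
$$a_j=\frac{1-f}{\max(1-f,\eta)},\qquad b_j=\frac f{\max(f,\eta)}.$$
We shall prove that
$$T(jr)\le a_jT(m_j)+b_jT(m_j+1).\tag{3.1}$$
This suffices. Indeed, all weights are at most one and $(m_j)$ is strictly increasing. An integer is therefore used twice only if $m_{j+1}=m_j+1$. In that case $r<2$ and $\eta=2-r=f_j+1-f_{j+1}$, so that $b_j+a_{j+1}\le1$.

To prove (3.1) we may assume $f>0$. The second derivative of $\log\Gamma(Ay)$ is at most the convex function $A/y+1/y^2$. The Hermite–Genocchi formula for the second divided difference then gives
$$T(x)\le e^{f(1-f)K}\,T(m)^{1-f}\,T(m+1)^f,\qquad K=\frac16\sum_{y\in\{m,x,m+1\}}\Big(\frac{\Lambda x}{jy}+\frac1{y^2}\Big).$$

We have $K\le\ell/j$ under either hypothesis. Under the first, since $\ell\ge1$ and $j\le m$, it is enough to bound $\sum_y(x/y+m/y^2)$ by $6$. This sum is $9/4+3x/2+x^{-2}\le11/2$ for $m=1$, and it is at most $5$ for $m\ge2$. Under the second hypothesis, use $2jK\le\Lambda(1+1/m)+1/m$ and $m>r-1$.

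By the weighted arithmetic–geometric mean inequality, the right side of (3.1) is at least $e^E\,T(m)^{1-f}\,T(m+1)^f$, where
$$E=-(1-f)\log\max(1-f,\eta)-f\log\max(f,\eta).$$
It remains to check that $E\ge\delta(1-\delta)\ell/j$, where $\delta=\min(f,1-f)$. Note that
$$\delta\le j\operatorname{dist}(r,\mathbb Z)=j\min(\eta,1-\eta).$$
If $\eta\le1-\delta$, then
$$\frac E{\delta(1-\delta)}\ge1-\log\max(\delta,\eta)\ge\max(1,\ell-\log j)\ge\frac\ell j.$$
If $\eta>1-\delta$, then $E=-\log\eta\ge1-\eta\ge\delta/j$, while $(1-\delta)\ell\le\eta\ell\le1$. ∎

To finish the proof of (a), assume $\gamma\ge1/4$, that is, $B\le4$. Write
$$g(v)=\int_A^Bq_t(v)\,dt,\qquad q_t(v)=\frac{(v-1)v^{t-1}}{(v^t-1)^2}.$$
Since $8v^3/(v^4-1)^2$ is the Laplace transform of $u(\sinh u-\sin u)$, the function $8q_4$ is the Laplace transform of
$$\sinh u-\sin u+u(e^{-u}+\sin u-\cos u).$$
This is nonnegative for $u\le\pi$, because the bracket equals $2\int_0^ue^{s-u}\sin s\,ds$. It is nonnegative for $u\ge\pi$, because then $\sinh u\ge1+2u$. Hence $q_4$ is CM on $(1,\infty)$.

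For $0<c\le1$ we have $q_{4c}(v)=q_4(v^c)/h_c(\log v)$. Both $v^c$ and, by (1.2), $h_c(\log v)$ are Bernstein functions. So $q_t$ is CM for all $t\in(0,4]$, and so is $g$. ∎

### 3.2. The necessary conditions

The obstruction comes from the zero at $z=B$ of the continued Mellin transform. Suppose that (b) or the second half of (c) fails. Then there is a sequence of pairs $(\alpha,\gamma)$, with $\eta>0$ and $Z_\alpha^\gamma$ GGC, along which
$$\text{either}\quad\ell/\Lambda\to0,\qquad\text{or}\quad r\to\infty,\ \ \eta\to0,\ \ \ell\le(\tfrac12-\varepsilon)\Lambda.\tag{3.2}$$
In both cases $B>A>\Lambda\to\infty$. Let $n\ge1$ be an integer nearest to $r$. Passing to a subsequence, we may assume $r-n\to d\in[-1/2,1/2]$. All limits below are taken along this sequence, and $\sigma=\sqrt B$.

**The Laplace transform on the cut.** For $\lambda>0$, the Laplace transform of $Z_\alpha^\gamma$ is
$$\varphi(\lambda)=\frac1{2\pi i}\int_{\operatorname{Re}z=-1/2}\Gamma(-z)\,\frac{\Gamma(1-z/A)}{\Gamma(1-z/B)}\,\lambda^z\,dz.$$
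By Stirling's formula, the line can be bent into the contour $\mathcal C$ made of the two rays $z=-\frac12+s(1\pm i/\sigma)$, $s\ge0$, oriented upwards. The integrand decays faster than exponentially on $\mathcal C$, so the new integral continues $\varphi$ to every value of $\arg\lambda$.

For $u>0$ put $\Phi(u)=\varphi(ue^{i\pi})$ and $\Psi(u)=u\Phi'(u)-nA\Phi(u)$. The reflection formula gives
$$\Phi(u)=\int_{\mathcal C}\frac{N(z)w(z)}{e^{-2\pi iz}-1}\,dz,\qquad\Psi(u)=\int_{\mathcal C}\frac{(z-nA)N(z)w(z)}{e^{-2\pi iz}-1}\,dz,\tag{3.3}$$
where
$$N(z)=\frac{B\sin(\pi z/B)}{A\sin(\pi z/A)},\qquad w(z)=\frac{\Gamma(1+z/B)\,u^z}{\Gamma(1+z/A)\,\Gamma(1+z)}.$$
We have $(e^{-2\pi iz}-1)^{-1}=-\frac12+\frac i2\cot\pi z$. By symmetry, the cotangent contributes only to the real parts. The residue theorem therefore yields
$$\operatorname{Im}\Phi=\sum_{k\ge1}J_k,\qquad\operatorname{Im}\Psi=A\sum_{k\ge1}(k-n)J_k,\qquad J_k=(-1)^kB\sin(\pi k\alpha)\,w(kA).\tag{3.4}$$
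On the other hand, (G1) and continuity up to the cut give
$$\operatorname{Im}(u\Phi'\overline\Phi)=\operatorname{Im}\Psi\,\operatorname{Re}\Phi-\operatorname{Re}\Psi\,\operatorname{Im}\Phi\le0\qquad\text{for all }u>0.\tag{3.5}$$

**Estimates on $w$.** Let $L=\log w$. We have
$$-L''(z)=\sum_{k\ge1}\Big(\frac1{(z+k)^2}+\frac1{(z+kA)^2}-\frac1{(z+kB)^2}\Big).$$
Hence
$$-L''(x)\ge\frac1{x+1}\quad(x\ge-\tfrac12),\qquad-L''(x)\le\frac2x\quad(x>0),\tag{3.6}$$
and $BL''(B+\sigma\zeta)\to-1$ locally uniformly in $\zeta\in\mathbb C$.

For $\nu\in[-1,1]$, let $u_\nu$ be the value of $u$ for which $\sigma L'(B)=\nu$. It increases with $\nu$. For $u=u_\nu$, Taylor's formula gives
$$\frac{w(B+\sigma\zeta)}{w(B)}\to e^{\nu\zeta-\zeta^2/2},\qquad\frac{w(B+\sigma t)}{w(B)}\le\exp\Big(|t|-\frac{|t|\min(|t|,\sigma)}8\Big),\tag{3.7}$$
the inequality holding for all real $t$ with $B+\sigma t\ge-1/2$. For $z=x+iy\in\mathcal C$, the product formula for $\Gamma$ and the bound $\sum_{k\ge1}(x+k)^{-2}\le1/s$ show that
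$$|w(z)|\le w(x)\prod_{k\ge1}\Big(1+\frac{y^2}{(x+k)^2}\Big)\le w(x)\,e^{s/B}.\tag{3.8}$$

**Lemma 3.2.** *Let $\nu=\pm1$ and $u=u_\nu$. Then $\Phi(u)=O(\sigma w(B))$. Moreover,*
$$\Psi(u)=(-1)^{n+1}\nu\sqrt{2\pi e}\,Bw(B)\,(1+o(1))\qquad\text{if }d=0,$$
$$\Phi(u)=-\frac{\pi\nu\sqrt{2\pi e}\,Bw(B)}{A\sin\pi r}\,(1+o(1))\qquad\text{if }d\ne0.$$

*Proof.* Write $z=B+\sigma\zeta$ and $t=\operatorname{Re}\zeta$ in (3.3).

On the part $s\le B/2$ of $\mathcal C$ we have $|t|\ge\sigma/2$. So $w(z)=O(e^{-B/40}w(B))$ by (3.7) and (3.8). Since $z$ stays at distance at least $1/(4\sigma)$ from $\mathbb Z\cup A\mathbb Z$, all other factors are bounded by a fixed power of $B$. This part contributes $o(w(B))$, which is negligible.

On the part $s\ge B/2$ we have $|\operatorname{Im}z|\ge\sigma/2$ and $|\operatorname{Im}\zeta|=s/B\le2+|t|$. With $\Delta=\operatorname{dist}(z,A\mathbb Z)\ge\sigma/2$,
$$|A\sin(\pi z/A)|\ge2\Delta,\qquad|B\sin(\pi z/B)|\le\pi\sigma|\zeta|e^{|\operatorname{Im}\zeta|},$$
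$$|B-nA|\le\Delta+\sigma|\zeta|,\qquad|z-nA|\le\Delta+2\sigma|\zeta|.$$
Thus $N$, $(B-nA)N/\sigma$ and $(z-nA)N/\sigma$ are all $O((1+t^2)e^{|t|})$. By (3.7) and (3.8), their products with $w(z)/w(B)$ are uniformly $O(e^{-|t|})$. The factor $(e^{-2\pi iz}-1)^{-1}$ is bounded, and $dz=(\sigma\pm i)\,dt$. This proves the first assertion and allows dominated convergence.

For fixed $t$ we have $\zeta\to t\pm i$. The factor $(e^{-2\pi iz}-1)^{-1}$ tends to $0$ on the upper ray. It tends to $-1$ on the lower ray, which is run from right to left. Also,
$$\sigma^{-1}B\sin(\pi z/B)\to-\pi\zeta,\qquad z/A-n=r-n+\zeta/\sqrt\Lambda\to d.$$
Both formulas now follow from $\int_{\mathbb R-i}\zeta e^{\nu\zeta-\zeta^2/2}\,d\zeta=\nu\sqrt{2\pi e}$. ∎

*End of the proof of Theorem 3.1.* We contradict (3.5) in each of two cases.

**The case $d\ne0$.** Let $m=\lfloor r\rfloor$ and $u\in[u_{-1},u_1]$. By (3.7),
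$$L(B\pm A)-L(B)\le\sqrt\Lambda-\Lambda/8\le-\Lambda/9$$
eventually. As $L$ is concave, $w(kA)$ is multiplied by at most $e^{-\Lambda/9}$ at each step of $k$ away from $\{m,m+1\}$. Furthermore, $|\sin\pi k\alpha|\le\pi\alpha|k-r|$ for all $k$, whereas $|\sin\pi k\alpha|\ge\alpha|\sin\pi r|$ for $k\in\{m,m+1\}$.

Both $J_m$ and $J_{m+1}$ have the sign $(-1)^m$, and $|\sin\pi r|$ stays away from zero. So these two terms dominate in (3.4), and eventually $(-1)^m\Phi$ maps $[u_{-1},u_1]$ into $\mathbb H$. By Lemma 3.2, its real part is positive at $u_{-1}$ and negative at $u_1$. Its argument must increase somewhere, contrary to (3.5).

**The case $d=0$.** Let $u=u_{\pm1}$. By (3.6),
$$A|L'(nA)|\le\sqrt\Lambda+4|r-n|\Lambda=o(\Lambda),$$
and therefore
$$L((n\pm1)A)-L(nA)\le o(\Lambda)-\frac{A^2}{2((n+1)A+1)}=-\Big(\frac n{2n+2}+o(1)\Big)\Lambda.$$
By concavity, $L(kA)-L(nA)$ is at most $|k-n|$ times this bound. For $k\ne n$ we also have
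$$|\sin\pi k\alpha|\le\frac{3|k-n|}\eta\,|\sin\pi n\alpha|.$$
For $n\ge2$ this follows from $|\sin\pi n\alpha|\ge2\alpha\eta$, and for $n=1$ from $|\sin\pi k\alpha|\le k\sin\pi\alpha$.

Since $1/\eta\le e^\ell$, either alternative in (3.2) provides a constant $c_0>0$ such that
$$\sum_{k\ne n}|k-n|\,|J_k|=O(e^{-c_0\Lambda}|J_n|).$$
Thus $\operatorname{Im}\Phi=(1+o(1))J_n$, and $J_n\ne0$. By (3.4), Lemma 3.2 and the identity $A\sigma=B\sqrt\Lambda$,
$$\operatorname{Im}\Psi\,\operatorname{Re}\Phi=O\big(\sqrt\Lambda\,e^{-c_0\Lambda}Bw(B)|J_n|\big),$$
$$\operatorname{Re}\Psi\,\operatorname{Im}\Phi=(-1)^{n+1}\nu\sqrt{2\pi e}\,Bw(B)J_n\,(1+o(1)).$$
The sign of $J_n$ does not depend on $u$. Hence the left side of (3.5) eventually takes opposite signs at $u_{-1}$ and $u_1$, a contradiction. ∎

**Remark 3.1.** If one grants the power theorem of [9, 11], the positive exponents for which $Z_\alpha^\gamma$ is GGC form a half-line with some endpoint $\gamma_\alpha$. Theorem 3.1 then says that
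$$c\,\omega_\alpha\le\gamma_\alpha\le\min(\omega_\alpha,1/4),$$
and that $\gamma_\alpha/\omega_\alpha\to1/2$ as $\alpha$ and $\eta>0$ tend to zero. The exact value of $\gamma_\alpha$ for noninteger $1/\alpha$ remains open.
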